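\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\La}{\operatorname{La}}

\title{The Second-Order Term for $V$-Free Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\La(n,V)$ be the largest size of a family of subsets of $[n]$ in which no member is properly contained in two others. In 1983, Katona and Tarj\'an determined the second-order term of $\La(n,V)$ up to a factor of two. We close this gap by proving
\[
\La(n,V)=\left(1+\frac2n+O\Big(\frac1{n\log n}\Big)\right)\binom{n}{\lfloor n/2\rfloor}.
\]
We also determine the second-order term for all forks and double brooms, weak or induced, and for the poset $\mathsf N$. The construction adapts the one used by Tompkins to disprove the diamond conjecture.
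\end{abstract}

\maketitle

\section{Introduction}

Write $[n]=\{1,\dots,n\}$, and let $P$ be a finite poset. A \emph{weak copy} of $P$ in a family $\mathcal F\subseteq 2^{[n]}$ is given by an injection $\psi\colon P\to\mathcal F$ such that $p<q$ implies $\psi(p)\subset\psi(q)$. The copy is \emph{induced} if the converse implication also holds. The largest size of a family with no weak copy of $P$ is denoted by $\La(n,P)$, and the largest size of a family with no induced copy by $\La^*(n,P)$. Thus $\La(n,P)\le\La^*(n,P)$. Throughout, we put
\[
M=\binom n{\lfloor n/2\rfloor},
\]
and $\Sigma(n,a)$ is the total size of the $a$ largest layers of $2^{[n]}$.

When $P$ is a chain with $a+1$ elements, the theorems of Sperner~\cite{Sperner} and Erd\H os~\cite{Erdos} give $\La(n,P)=\Sigma(n,a)$. The next case is the poset $V$, in which one element lies below two incomparable elements. In the paper that started the subject, Katona and Tarj\'an~\cite{KatonaTarjan} proved
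\begin{equation}\label{eqKT}
\left(1+\frac1n-O(n^{-2})\right)M\le\La(n,V)\le\left(1+\frac2n+O(n^{-2})\right)M.
\end{equation}
Their family consists of a complete middle layer and a collection of sets from the next layer, no two of which differ by a single exchange. Such a collection is a constant weight code of minimum distance $4$, and Graham and Sloane~\cite{GrahamSloane} constructed one containing at least a $1/n$ fraction of the layer.

Determining the coefficient of $1/n$ in \eqref{eqKT} has been an open problem since then; see~\cite{KatonaSurvey,GerbnerPatkosBook} for accounts of the area. It has generally been viewed as a question of coding theory, because the Graham--Sloane bound and the Johnson upper bound for these codes also differ by a factor of $2+o(1)$. The gap for codes reappears, for instance, in the enumeration of matroids~\cite{BPP}.

Later results inherited the same factor of two. Let $V_t$ be the \emph{fork} with one element below $t$ pairwise incomparable elements, so that $V=V_2$. Improving on work of Thanh~\cite{Thanh}, De Bonis and Katona~\cite{DeBonisKatona} placed the coefficient of $1/n$ in $\La(n,V_t)/M$ between $t-1$ and $2(t-1)$. Carroll and Katona~\cite{CarrollKatona} extended \eqref{eqKT} to $\La^*(n,V)$. Griggs and Katona~\cite{GriggsKatona} extended it to the four-element poset $\mathsf N$ with relations $p<q$, $p<q'$ and $p'<q'$. In each case the lower bound comes from adding codes to a complete layer.

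We show that the upper bounds give the correct coefficient.

\begin{theorem}\label{thmMain}
For every fixed $t\ge2$, both $\La(n,V_t)$ and $\La^*(n,V_t)$ are equal to
\[
\left(1+\frac{2(t-1)}n+O\Big(\frac1{n\log n}\Big)\right)\binom n{\lfloor n/2\rfloor}.
\]
\end{theorem}

A weak copy of $\mathsf N$ contains a weak copy of $V$, so $\La(n,\mathsf N)\ge\La(n,V)$. The bound $\La(n,\mathsf N)\le(1+2/n+O(n^{-2}))M$ from~\cite{GriggsKatona} therefore shows that the formula for $t=2$ also holds for $\La(n,\mathsf N)$.

The method applies to taller posets as well. For positive integers $r,h,t$, the \emph{double broom} $P_{r,h,t}$ consists of a chain of $h$ elements, $r$ pairwise incomparable elements below the whole chain, and $t$ pairwise incomparable elements above it. The case $r=1$ was studied in~\cite{Thanh,DeBonisKatona}, and the case $h=1$ by Patk\'os~\cite{Patkos}. The leading term of $\La(n,P_{r,h,t})$ is a special case of Bukh's theorem~\cite{Bukh} on tree posets. We obtain the next term.

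\begin{theorem}\label{thmBroom}
For all fixed $r,h,t\ge1$, both $\La(n,P_{r,h,t})$ and $\La^*(n,P_{r,h,t})$ are equal to
\[
\Sigma(n,h+1)+\left(\frac{2(r+t-2)}n+O\Big(\frac1{n\log n}\Big)\right)\binom n{\lfloor n/2\rfloor}.
\]
\end{theorem}

The new part of both theorems is the lower bound. The upper bounds follow from chain counting in the manner of the papers above, and we include the short argument. Our families do not contain a complete middle layer in the setting of Theorem~\ref{thmMain}, and they do not give new bounds for codes.

The idea behind the construction comes from Tompkins's disproof of the diamond conjecture~\cite{Tompkins}, which in turn builds on work of Ellis, Ivan and Leader~\cite{EllisIvanLeader}. Tompkins labels $[n]$ by random vectors in $\F_4^k$ and thins out each of three consecutive layers by a rank condition. His lower two layers can be described in terms of the circuits of the labelling, that is, its minimal dependent sets. A $(k-1)$-set is kept if it contains no circuit, and a $k$-set is kept if it contains one. All one-element extensions of a deleted $(k-1)$-set are kept, so each deletion is shared among many gains, and the two densities add up to more than $1$. These two layers are far from $V$-free, since an independent set typically has linearly many dependent extensions.

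We use the same exchange between two layers, but choose the circuits directly as random sets. A circuit contained in a set is counted only when no other circuit of the same or smaller size is within one element of being contained in that set. This forces each surviving lower set to have at most one surviving extension. The extra condition has a cost, which we make negligible by spreading the circuits over about $\frac14\log_2n$ sizes in geometric progression. Each size then serves a small share of the lower layer, in the spirit of R\"odl's nibble~\cite{Rodl}. Set systems generated by random small sets also appear in a well-known construction of Talagrand~\cite{Talagrand}.

\section{Proof of Theorem~\ref{thmMain}}

Let $\mathcal C$ be any family of nonempty subsets of $[n]$. We refer to its members as \emph{circuits}, although no matroid axioms are assumed. A set $C$ is \emph{close to} a set $A$ if $|C\setminus A|\le1$. We say that a circuit $C$ \emph{marks} $A$ if
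\begin{enumerate}
\item[(i)] $C\subseteq A$, and
\item[(ii)] $C$ is the only circuit of size at most $|C|$ that is close to $A$.
\end{enumerate}
By (ii), at most one circuit marks a given set. A set is \emph{$\mathcal C$-marked} if some circuit in $\mathcal C$ marks it. Our family will consist of the unmarked sets of one layer and the marked sets of the next.

\begin{proposition}\label{propFree}
If $B\subseteq[n]$ is not $\mathcal C$-marked, then there is at most one $x\notin B$ such that $B\cup\{x\}$ is $\mathcal C$-marked.
\end{proposition}

\begin{proof}
Let $x,y\notin B$, and suppose that $C$ marks $B\cup\{x\}$ and $D$ marks $B\cup\{y\}$. Then both $C$ and $D$ are close to $B$. Every set that is close to $B$ is also close to $B\cup\{x\}$, so $C$ is the only circuit of size at most $|C|$ that is close to $B$. Since $C$ does not mark $B$, it is not contained in $B$. Hence
\[
C\setminus B=\{x\}.
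\]
In the same way, $D\setminus B=\{y\}$. By symmetry we may assume that $|D|\le|C|$. As $D$ is close to $B$, this gives $D=C$, and therefore $x=y$.
\end{proof}

We now choose $\mathcal C$ at random. Let $n$ be large, and let $k$ be an integer with $k=n/2+O(1)$. Implicit constants may depend on the bound for $|k-n/2|$ and on the fixed parameters $d,r,h,t$, but never on the indices $i,j$ below. Logarithms without a base are natural.

Put $J=\lfloor\frac14\log_2n\rfloor$. The circuits will have sizes
\[
s_j=2^{J+j},\qquad 1\le j\le J,
\]
which satisfy $n^{1/4}<s_j\le n^{1/2}$. Define
\[
q_j=\left(1-\frac j{J+1}\right)^2\quad(0\le j\le J),
\qquad
w_j=\log\frac{q_{j-1}}{q_j}\quad(1\le j\le J).
\]
The number $q_j$ will be the probability that no circuit of size at most $s_j$ is close to a given $k$-set. Since $w_j=2\log(1+1/(J+1-j))$, we have
\[
0<w_1<\dots<w_J<2,
\qquad
w_j\le\frac2{J+1-j}.
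\]
It follows that $q_jw_j^2\le4/(J+1)^2$ for every $j$. Moreover,
\[
q_{j-1}-q_j=q_j(e^{w_j}-1)=q_jw_j+O(q_jw_j^2),
\]
and the left-hand sides add up to $1-(J+1)^{-2}$. Thus
\begin{equation}\label{eqWeights}
\sum_{j=1}^Jq_jw_j^2=O(1/J),
\qquad
\sum_{j=1}^Jq_jw_j=1+O(1/J).
\end{equation}

The number of $s_j$-sets that are close to a given $a$-set is
\[
c_j(a)=\binom a{s_j}+(n-a)\binom a{s_j-1}.
\]
Set $\theta_j=w_j/c_j(k)$. For each $j$, put every $s_j$-subset of $[n]$ into $\mathcal C$ with probability $1-e^{-\theta_j}$, making all choices independently. The probability that a fixed set is $\mathcal C$-marked depends only on its size $a$, and we denote it by $\mu(a)$.

\begin{lemma}\label{lemDensities}
For this random family,
\begin{align}
\mu(k)&=O(n^{-1/4}),\label{eqSmall}\\
\mu(k+1)-\mu(k)&=\frac2n+O\Big(\frac1{n\log n}\Big).\label{eqIncrement}
\end{align}
\end{lemma}

\begin{proof}
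Fix a set $A$ of size $a\in\{k,k+1\}$. A given $s_j$-subset of $A$ marks $A$ exactly when it is chosen and all other sets of sizes $s_1,\dots,s_j$ that are close to $A$ are not chosen. At most one circuit marks $A$, so $\mu(a)=\sum_j\mu_j(a)$, where
\begin{equation}\label{eqExact}
\mu_j(a)=\binom a{s_j}\left(e^{\theta_j}-1\right)\exp\Big(-\sum_{i=1}^j\theta_ic_i(a)\Big).
\end{equation}

First take $a=k$. The last factor in \eqref{eqExact} is then $e^{-w_1-\dots-w_j}=q_j$. Since $c_j(k)\ge k$, we have $\theta_j=O(1/n)$, and so $e^{\theta_j}-1=\theta_j(1+O(1/n))$. Also,
\[
\frac{c_j(k)}{\binom k{s_j}}=1+\frac{(n-k)s_j}{k-s_j+1}=s_j\left(1+O(n^{-1/4})\right).
\]
Substituting these estimates gives
\begin{equation}\label{eqLower}
\mu_j(k)=\frac{q_jw_j}{s_j}\left(1+O(n^{-1/4})\right).
\end{equation}
Now \eqref{eqSmall} follows from \eqref{eqWeights} and $s_j>n^{1/4}$.

Next we compare the two layers. By \eqref{eqExact},
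\[
\frac{\mu_j(k+1)}{\mu_j(k)}=\left(1+\frac{s_j}{k+1-s_j}\right)e^{-\delta_j},
\qquad
\delta_j=\sum_{i=1}^jw_i\,\frac{c_i(k+1)-c_i(k)}{c_i(k)}.
\]
Let $|B|=k$ and $x\notin B$. A set is close to $B\cup\{x\}$ but not to $B$ precisely when it contains $x$ and exactly one other element outside $B$. Hence
\[
c_i(k+1)-c_i(k)=(n-k-1)\binom k{s_i-2}.
\]
Since $c_i(k)\ge(n-k)\binom k{s_i-1}$, for large $n$ we obtain
\[
0\le\frac{c_i(k+1)-c_i(k)}{c_i(k)}\le\frac{s_i-1}{k-s_i+2}\le\frac{3s_i}n.
\]
The weights $w_i$ increase with $i$, and $s_1+\dots+s_j<2s_j$. Therefore
\[
0\le\delta_j\le\frac{6w_js_j}n.
\]
This is the step that uses the geometric growth of the sizes. It yields
\[
\frac{\mu_j(k+1)}{\mu_j(k)}-1=\frac{2s_j}n\left(1+O(n^{-1/2})+O(w_j)\right).
\]
Multiplying by \eqref{eqLower}, we find
\[
\mu_j(k+1)-\mu_j(k)=\frac{2q_jw_j}n\left(1+O(n^{-1/4})+O(w_j)\right).
\]
Summing over $j$ and applying \eqref{eqWeights} proves \eqref{eqIncrement}.
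\end{proof}

Both theorems will use the following consequence.

\begin{proposition}\label{propTwoLayers}
Fix an integer $d\ge0$, and let $k=n/2+O(1)$. There are families $\mathcal L\subseteq\binom{[n]}k$ and $\mathcal U\subseteq\binom{[n]}{k+1}$ such that each member of $\mathcal L$ is contained in at most $d$ members of $\mathcal U$, and
\[
|\mathcal L|+|\mathcal U|\ge\binom nk+\left(\frac{2d}n-O\Big(\frac1{n\log n}\Big)\right)M.
\]
\end{proposition}

\begin{proof}
For $d=0$, take the complete $k$th layer and $\mathcal U=\emptyset$. For $d\ge1$, let $\mathcal C_1,\dots,\mathcal C_d$ be independent copies of the random family $\mathcal C$, and define
\begin{align*}
\mathcal L&=\Big\{B\in\tbinom{[n]}k : B\text{ is not $\mathcal C_\nu$-marked for any }\nu\Big\},\\
\mathcal U&=\Big\{X\in\tbinom{[n]}{k+1} : X\text{ is $\mathcal C_\nu$-marked for some }\nu\Big\}.
\end{align*}
By Proposition~\ref{propFree}, each index $\nu$ accounts for at most one member of $\mathcal U$ above a given $B\in\mathcal L$. So the containment condition always holds.

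Write $g(z)=1-(1-z)^d$. Independence of the $d$ families gives
\[
\mathbb E\big(|\mathcal L|+|\mathcal U|\big)=\binom nk\big(1-g(\mu(k))\big)+\binom n{k+1}g(\mu(k+1)).
\]
By Lemma~\ref{lemDensities}, both $\mu(k)$ and $\mu(k+1)$ are $O(n^{-1/4})$. Between these two values we have $g(z)=O(n^{-1/4})$ and $g'(z)=d+O(n^{-1/4})$. Furthermore, both $\binom nk$ and $\binom n{k+1}$ equal $(1+O(1/n))M$. Consequently,
\begin{align*}
\mathbb E\big(|\mathcal L|+|\mathcal U|\big)
&=\binom nk+\binom nk\big(g(\mu(k+1))-g(\mu(k))\big)+O(n^{-5/4}M)\\
&=\binom nk+\left(\frac{2d}n+O\Big(\frac1{n\log n}\Big)\right)M,
\end{align*}
where the last step uses the mean value theorem and \eqref{eqIncrement}. Some outcome is at least as large as the expectation.
\end{proof}

Apply Proposition~\ref{propTwoLayers} with $k=\lfloor n/2\rfloor$ and $d=t-1$. No member of $\mathcal L\cup\mathcal U$ has $t$ proper supersets in this family, so it contains no weak copy of $V_t$. This gives the lower bound in Theorem~\ref{thmMain}.

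For the upper bound, call a set \emph{central} if its size differs from $n/2$ by at most $n^{2/3}$. By Hoeffding's inequality, the number of other sets is at most
\[
2^{n+1}e^{-2n^{1/3}}=O(n^{-2}M).
\]
The \emph{Lubell function}
\[
\ell(\mathcal G)=\sum_{A\in\mathcal G}\binom n{|A|}^{-1}
\]
is the expected number of members of $\mathcal G$ on a uniformly random maximal chain of $2^{[n]}$.

\begin{lemma}\label{lemUpper}
Fix $t\ge1$. Let $\mathcal G$ be a family of central sets in which no member has $t$ pairwise incomparable proper supersets in $\mathcal G$. Then
\[
\ell(\mathcal G)\le1+\frac{2(t-1)}n+O(n^{-4/3}).
\]
\end{lemma}

\begin{proof}
Take a random maximal chain, and condition on the event that $A$ is the smallest member of $\mathcal G$ on it. This event depends only on the part of the chain up to $A$, so the remaining part is a uniformly random maximal chain from $A$ to $[n]$. Let $m=n-|A|=n/2+O(n^{2/3})$.

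The proper supersets of $A$ in $\mathcal G$ of size $|A|+j$ are pairwise incomparable, so there are at most $t-1$ of them. There are none for $j>2n^{2/3}$. Each of them lies on the chain with probability $\binom mj^{-1}$. The conditional expectation of the number of members of $\mathcal G$ on the chain is therefore at most
\[
1+(t-1)\sum_{1\le j\le2n^{2/3}}\binom mj^{-1}=1+\frac{t-1}m+O(n^{-2}).
\]
Since $1/m=2/n+O(n^{-4/3})$, averaging over $A$ proves the lemma.
\end{proof}

Suppose that $\mathcal F$ has no induced copy of $V_t$, and let $\mathcal G$ consist of its central members. Lemma~\ref{lemUpper} applies to $\mathcal G$, and $|\mathcal G|\le\ell(\mathcal G)M$. Hence
\[
|\mathcal F|\le\left(1+\frac{2(t-1)}n+O(n^{-4/3})\right)M.
\]
As $\La(n,V_t)\le\La^*(n,V_t)$, the proof of Theorem~\ref{thmMain} is complete.

\begin{remark}
For odd $n=2k+1$, a single circuit is enough to improve the lower bound in \eqref{eqKT}. Keep the $k$-sets that do not contain $\{1,2\}$ and the $(k+1)$-sets that do. This gives
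\[
M+\binom{n-2}{k-1}-\binom{n-2}{k-2}=\left(1+\frac{1+o(1)}n\right)M
\]
sets. The $k$-sets disjoint from $\{1,2\}$ have no proper superset in this family, so we may add a Graham--Sloane code of $(k+1)$-subsets of $\{3,\dots,n\}$. The resulting family is $V$-free and has at least $(1+(5/4+o(1))/n)M$ members.
\end{remark}

\section{Proof of Theorem~\ref{thmBroom}}

We begin with the construction. Choose $h+1$ largest layers, with set sizes $a,a+1,\dots,b$, where $b=a+h$. Both $a$ and $b$ are $n/2+O(1)$, and $a<b$.

Replace the layer of $b$-sets by the family $\mathcal L\cup\mathcal U$ from Proposition~\ref{propTwoLayers} with $k=b$ and $d=t-1$. Apply the proposition again with $k=n-a$ and $d=r-1$, and replace the layer of $a$-sets by the complements of the sets it provides. These complements have sizes $a$ and $a-1$. The resulting family $\mathcal F$ satisfies
\[
|\mathcal F|\ge\Sigma(n,h+1)+\left(\frac{2(r+t-2)}n-O\Big(\frac1{n\log n}\Big)\right)M.
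\]

Every member of $\mathcal F$ of size at least $b$ has at most $t-1$ proper supersets in $\mathcal F$. Every member of size at most $a$ has at most $r-1$ proper subsets in $\mathcal F$. In a weak copy of $P_{r,h,t}$, each of the $h$ sets forming the middle chain would thus have size strictly between $a$ and $b$. Only $h-1$ such sizes are available, so $\mathcal F$ contains no weak copy of $P_{r,h,t}$.

For the upper bound, let $\mathcal G$ be the family of central members of a family with no induced copy of $P_{r,h,t}$. Let $\mathcal G^+$ consist of the members that do not have $t$ pairwise incomparable proper supersets in $\mathcal G$. Let $\mathcal G^-$ consist of those that do not have $r$ pairwise incomparable proper subsets in $\mathcal G$.

A chain of $h$ sets in $\mathcal G\setminus(\mathcal G^+\cup\mathcal G^-)$ would extend to an induced copy of $P_{r,h,t}$, so this subfamily has Lubell function at most $h-1$. Lemma~\ref{lemUpper} applies to $\mathcal G^+$, and also, with $r$ in place of $t$, to the complements of the members of $\mathcal G^-$. Therefore
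\[
\ell(\mathcal G)\le h+1+\varepsilon,
\qquad
\varepsilon=\frac{2(r+t-2)}n+O(n^{-4/3}),
\]
where we may take $\varepsilon\ge0$.

Let $x_i\in[0,1]$ be the density of $\mathcal G$ in the $i$th layer, so that $\ell(\mathcal G)=\sum_ix_i$. Let $M'$ be the size of the smallest of the layers $a,\dots,b$. Then $\binom ni\ge M'$ for $a\le i\le b$, and $\binom ni\le M'$ for all other $i$. It follows that
\begin{align*}
|\mathcal G|
&=\sum_{i=0}^nx_i\left(\binom ni-M'\right)+\ell(\mathcal G)M'\\
&\le\Sigma(n,h+1)-(h+1)M'+(h+1+\varepsilon)M'\\
&\le\Sigma(n,h+1)+\varepsilon M.
\end{align*}
The sets that are not central contribute only $O(n^{-2}M)$, and Theorem~\ref{thmBroom} follows.

\section{Use of automated tools}

This manuscript, including the construction and the proofs, was produced by an AI language model. None of the arguments relies on a computer calculation.

\end{document}
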